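# The Arnold conjecture and Floer homology for Hamiltonian delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the homological Arnold conjecture for Hamiltonian delay equations on every closed symplectic manifold, over every field. The delays may depend on the state, subject to a smallness condition that cannot be dropped. On symplectically aspherical manifolds we prove the sharp bound dim M + 1 without nondegeneracy, and we construct filtered Floer homology. The proofs replace the delay equation by ordinary Hamiltonian systems on products of M with tori.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n>0$, with a fixed Riemannian metric. Put $S^1=\mathbb R/\mathbb Z$ and $dH=\omega(\cdot,X_H)$. We call $M$ *aspherical* if $\omega$ vanishes on $\pi_2(M)$.

Following Albers, Frauenfelder and Schlenk [AFS2], a function $F$ on the loop space defines a *Hamiltonian delay equation*. Its periodic solutions are the zeros of the one-form
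$$\xi\mapsto dF(x)\xi-\int_0^1\omega(\xi,\dot x)\,dt .$$
An *orbit* of $F$ is a contractible periodic solution. It is *nondegenerate* if the linearized equation has no nonzero Lipschitz periodic solution. If $M$ is aspherical, the one-form is the differential of the *action* $\mathcal A_F(x)=F(x)-\int_D\bar x^*\omega$, where $\bar x$ is a capping disc.

The main example is
$$F(x)=\int_0^1H\big(t,x(\sigma_1(t)),\dots,x(\sigma_r(t))\big)\,dt,\qquad \sigma_j(t)=t-\tau_j(t,x(t)),\tag{1}$$
with smooth $H:S^1\times M^r\to\mathbb R$ and $\tau_j:S^1\times M\to\mathbb R$. A loop is *spacelike* if all $\dot\sigma_j>0$. When the delays depend on the state $x(t)$, the equation contains delayed values of $\dot x$, so the nonlocal term is of top order.

### Previous results

Albers, Frauenfelder and Schlenk asked whether the Arnold conjectures generalize to delay equations [AFS1]. The construction of a Floer theory for general Hamiltonian delay equations is the stated goal of [AFS3] and of Frauenfelder and Weber's work on path spaces [FW]. To my knowledge, the best previous results are the following. All assume that $M$ is aspherical.

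- [AFS1] proves the cup-length bound and the mod 2 Betti bound for the special equations produced by an iterated graph construction.
- [AFS2] proves the mod 2 Betti bound for Hamiltonians of product form with constant delay. It remarks that the argument extends to other state-independent delays, and poses the state-dependent case as an open problem.
- Frauenfelder [F1] considers the following special case of (1), where $R\in C^\infty(M)$:
$$F_\alpha(x)=\int_0^1H\big(\sigma(t),x(\sigma(t))\big)\,dt,\qquad\sigma(t)=t+\alpha R(x(t)).\tag{2}$$
His "Post-Arnold" Question $1^-$ asks whether, for small $\alpha$, there are at least $\operatorname{Crit}(M)$ spacelike orbits. Here $\operatorname{Crit}(M)$ is the least number of critical points of a function on $M$. Question $2^-$ asks whether two of them have different actions, unless one passes through every point. He proves both with $F_\alpha$ replaced by its first-order Taylor polynomial in $\alpha$, which is a local functional.

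### New results

**Theorem A.** *Let $\ell\ge3$ and $0<\theta\le1$. There is $\delta=\delta(M,\omega,\ell,\theta)>0$ with the following property. Suppose that the data in (1) satisfy*
$$\theta\le1-\partial_t\tau_j\le\theta^{-1},\qquad\Big(\sum_j\sup|d_jH|\Big)\cdot\max_j\sup|d_x\tau_j|\le\delta,\tag{3}$$
*where $d_j$ is the differential in the $j$-th copy of $M$. Let $\mathcal P$ be the set of spacelike orbits of class $C^{\ell-1}$.*

*(a) $\mathcal P$ is nonempty. If all its elements are nondegenerate, then $\#\mathcal P\ge\dim H_*(M;\mathbb F)$ for every field $\mathbb F$.*

*(b) If $M$ is aspherical, then $\#\mathcal P\ge2n+1$. Moreover, two elements of $\mathcal P$ have different actions unless $\{x(0):x\in\mathcal P\}=M$.*

For constant delays, (3) imposes no restriction. In general, its second inequality says that the motion is slow compared with the signal speed.

The degenerate bounds are optimal even without delay. Indeed, $\operatorname{Crit}(M)=2n+1$ for aspherical $M$ [RO], and some closed manifolds carry Hamiltonian diffeomorphisms with only one fixed point [JY].

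Section 2 defines a larger class of *admissible* functionals, which includes distributed delays. Each comes with a speed bound $a$ and a set of orbits $\mathcal P(F)$. Let $\mathcal L_a$ be the set of smooth contractible loops of speed at most $a$. We record filtered homology by its barcode, in the completion of the space of finite barcodes for the bottleneck distance $d$.

**Theorem B.** *For every admissible $F$, conclusions (a) and (b) hold for $\mathcal P(F)$. If $M$ is aspherical, then over any field $\mathbb F$ the functional $F$ has a Floer barcode $\mathcal B(F)$ with these properties.*

1. *If $F=\int_0^1H_t(x(t))\,dt$, then $\mathcal B(F)$ is the classical Floer barcode of $H$.*
2. *If $F$ and $F'$ have speed bound $a$, then $d(\mathcal B(F),\mathcal B(F'))\le\sup_{\mathcal L_a}|F-F'|$.*
3. *If all elements of $\mathcal P(F)$ are nondegenerate, then $\mathcal B(F)$ is the barcode of a chain complex with basis $\mathcal P(F)$, filtered by $\mathcal A_F$. Its differential counts Floer cylinders in a product $M\times T^{4k}$, and its total homology is isomorphic to $H_*(M;\mathbb F)$.*

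The smallness condition and the finite regularity in Theorem A are both necessary.

**Theorem C.** *On every $(M,\omega)$:*

1. *There is a functional (1) with $\partial_t\tau_j=0$ that has no periodic solution of class $C^1$.*
2. *There are $H$, $R$ and $\alpha_j\downarrow0$ such that $F_{\alpha_j}$ has no spacelike periodic solution of class $C^\infty$.*

Thus Questions $1^-$ and $2^-$ have positive answers in each finite differentiability class. For $C^\infty$ loops, the setting in which they were literally posed, the answers are negative.

### Method and scope

We approximate $F$ by functionals $g(\pi(x))$, where $\pi(x)=\int h_t(x(t))\,dt\in\mathbb R^k$. Functionals of this kind were studied in [F2]. The number $g(\pi)$ is the unique critical value of
$$(u,v)\mapsto u\cdot\pi-u\cdot v+g(v).$$
This expression is linear in $\pi$, so it is local in the loop. We then turn the Lagrange multipliers $(u,v)$ into conserved momenta on a torus.

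From Floer theory we use only results about ordinary Hamiltonians on closed manifolds, stated where they are needed. We do not study the nonlocal Floer equation itself, and we construct the Floer complex only for aspherical $M$.

## 2. Admissible functionals

Embed $M$ in $\mathbb R^d$. For $y\in M$ define $\Pi(y):\mathbb R^d\to T_yM$ by $\omega(\xi,\Pi(y)v)=v\cdot\xi$. Rescale the embedding so that $|\Pi(y)v|\le|v|$, and extend $\Pi$ to a compactly supported smooth matrix function on $\mathbb R^d$. Speeds and distances are Euclidean from now on.

Put $W^i=W^{i,\infty}(S^1,\mathbb R^d)$. Write $\|\cdot\|$ for the supremum norm, $\|x\|_i=\max_{j\le i}\|x^{(j)}\|$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing.

We write $x_j\rightharpoonup x$ in $W^i$ if the sequence is bounded in $W^i$ and converges to $x$ as distributions. For $i=0$ this is weak-$*$ convergence. For $i\ge1$ it implies convergence in $C^{i-1}$. Every bounded sequence has a subsequence that converges in this sense.

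**Definition 2.1.** Let $a>0$, $\ell\ge1$ and $\mathcal O=\{x\in W^\ell:\|\dot x\|<4a\}$. Consider a function $F:\mathcal O\to\mathbb R$ together with elements $\nabla F(x)\in W^{\ell-1}$ and linear maps $\nabla^2F(x):W^1\to W^0$ such that
$$\partial_s|_{0}F(x+s\xi)=\langle\nabla F(x),\xi\rangle,\qquad\partial_s|_{0}\langle\nabla F(x+s\xi),\eta\rangle=\langle\nabla^2F(x)\xi,\eta\rangle$$
for $\xi\in W^\ell$ and $\eta\in L^1$. We call $F$ *admissible with speed bound $a$* if the following hold on $\mathcal O$.

**(A1)** $\|\nabla F(x)\|\le a$.

**(A2)** There are $\kappa\in[0,1)$ and a nondecreasing function $C$ such that
$$\|\partial_t^i\nabla F(x)\|\le\kappa\|x^{(i+1)}\|+C(\|x\|_i)\quad(1\le i<\ell),$$
$$\|\nabla^2F(x)\xi\|\le\kappa\|\dot\xi\|+C(\|x\|_\ell)\|\xi\| .$$

**(A3)** If $x_j\rightharpoonup x$ in $W^\ell$ and $\xi_j\rightharpoonup\xi$ in $W^1$, then $\nabla F(x_j)\rightharpoonup\nabla F(x)$ and $\nabla^2F(x_j)\xi_j\rightharpoonup\nabla^2F(x)\xi$ in $W^0$.

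The set $\mathcal P(F)$ consists of the contractible loops in $M$ that belong to $\mathcal O$ and solve
$$\dot x=\Pi(x)\nabla F(x).\tag{4}$$
They have speed at most $a$. The linearized equation, for $\xi$ tangent to $M$ along $x$, is
$$\dot\xi=(d\Pi(x)\xi)\nabla F(x)+\Pi(x)\nabla^2F(x)\xi.\tag{5}$$

**Example 2.2.** Suppose $F$ is defined on $C^0(S^1,\mathbb R^d)$ and its $L^2$-gradient is a bounded $C^1$ map $C^0\to L^\infty$ with bounded derivative. Then $F$ is admissible with $\ell=1$ and $\kappa=0$. On closed manifolds, this covers the functionals of [AFS1] and the products, double integrals and exponentials of [AFS2].

**Proposition 2.3.** *For suitable $\delta$, every functional (1) satisfying (3) extends to an admissible functional with the given $\ell$, and all loops in $\mathcal O$ are spacelike.*

Consequently Theorem A follows from Theorem B.

*Proof.* Extend a function $f$ from $M$ to $\mathbb R^d$ as $\psi\cdot(f\circ\mathrm{pr})+(1-\psi)f(y_0)$. Here $\mathrm{pr}$ is a tubular retraction, $\psi$ is a cutoff with values in $[0,1]$, and $y_0\in M$. This operation preserves pointwise bounds and increases $\sup|df|$ by at most a fixed factor. Apply it to each $\tau_j$, and to $H$ in each $M$-variable.

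Put $\Theta=2/\theta$. For small $\delta$, the extended data have bounds $\sum_j\sup|\nabla_jH|\le A$ and $|\nabla_x\tau_j|\le\varepsilon$ with
$$A>0,\qquad A\varepsilon\le\tfrac14\Theta^{-\ell-1}.$$
Set $a=2\Theta A$. Then $4a\varepsilon\le\Theta^{-1}$, so $\Theta^{-1}\le\dot\sigma_j\le\Theta$ for every $x\in\mathcal O$.

Let $b_j(t)=\nabla_jH(t,x(\sigma_1(t)),\dots,x(\sigma_r(t)))$ and $n_j(t)=\nabla_x\tau_j(t,x(t))$. Differentiating (1) and changing variables gives
$$\nabla F(x)=\sum_j\Big[(b_j/\dot\sigma_j)\circ\sigma_j^{-1}-\big(b_j\cdot(\dot x\circ\sigma_j)\big)n_j\Big].\tag{6}$$
Its norm is at most $A\Theta+4aA\varepsilon\le a$. This is (A1).

For $0\le i<\ell$ define operators on $W^0$ by
$$T_i\zeta=\sum_j\Big[\big(\dot\sigma_j^{-i-2}(n_j\cdot\zeta)\,b_j\big)\circ\sigma_j^{-1}-\dot\sigma_j^{\,i}\big(b_j\cdot(\zeta\circ\sigma_j)\big)n_j\Big].$$
Their norms are at most $2A\varepsilon\Theta^{\ell+1}\le\frac12$. For $1\le i<\ell$, the chain rule shows that $\partial_t^i\nabla F(x)-T_ix^{(i+1)}$ involves only derivatives of $x$ of order at most $i$. It is therefore bounded in terms of $\|x\|_i$.

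Next vary $x$ in (6) in the direction $\xi$, writing $D$ for the variation. We have
$$D\sigma_j=-n_j\cdot\xi,\qquad D(f\circ\sigma)=(Df)\circ\sigma+(\dot f\circ\sigma)D\sigma,$$
$$D(f\circ\sigma^{-1})=(Df-\dot f\,D\sigma/\dot\sigma)\circ\sigma^{-1}.$$
It follows that
$$\nabla^2F(x)\xi=T_0\dot\xi+\sum_\varphi B_\varphi\,(\xi\circ\varphi).$$
Here $\varphi$ runs over $\mathrm{id}$, $\sigma_i$, $\sigma_j^{-1}$ and $\sigma_i\circ\sigma_j^{-1}$. The continuous matrix functions $B_\varphi$ depend continuously on $x\in C^2$ and are bounded in terms of $\|x\|_2$. The formula makes sense for $\xi\in W^1$, and (A2) holds with $\kappa=\frac12$.

For (A3), note that $x_j\to x$ in $C^2$, because $\ell\ge3$. So (6) and all the coefficients above converge uniformly, and the time changes $\varphi_j$ converge in $C^1$. Finally, $\dot\xi_j\circ\varphi_j=(\xi_j\circ\varphi_j)'/\dot\varphi_j\rightharpoonup\dot\xi\circ\varphi$. ∎

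## 3. Approximation by functionals of finite rank

A *functional of finite rank* is a function on loops in $M$ of the form
$$G(x)=\int_0^1H_t(x(t))\,dt+g(\pi(x)),\qquad\pi(x)=\int_0^1h_t(x(t))\,dt.\tag{7}$$
Here $H:S^1\times M\to\mathbb R$, $h:S^1\times M\to\mathbb R^k$ and $g:\mathbb R^k\to\mathbb R$ are smooth, and $\nabla g$ is bounded. We call $(H,h,g)$ a *presentation* of $G$. The orbits of $G$ solve
$$\dot x=X_{H_t+u\cdot h_t}(x),\qquad u=\nabla g(\pi(x)).\tag{8}$$

Let $E_N$ be the space of $\mathbb R^d$-valued trigonometric polynomials of degree at most $N$, with the $L^2$ inner product. The orthogonal projection $\pi_N$ onto $E_N$ has the form of $\pi$ in (7), with $u\cdot h_t(y)=u(t)\cdot y$.

Fix an admissible $F$, and put $\mathcal O'=\{x\in W^\ell:\|\dot x\|\le3a\}$.

**Lemma 3.1.** *For large $N$ there are smooth $g_N:E_N\to\mathbb R$ such that the functionals $G_N=g_N\circ\pi_N$ have these properties.*

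1. *$\|\nabla g_N(v)\|\le a$ for every $v\in E_N$.*
2. *On $\mathcal O'$, the $G_N$ converge uniformly to $F$, and they satisfy (A2) with $\kappa$ and $C$ independent of $N$.*
3. *Suppose $N_j\to\infty$, $x_j\in\mathcal O'$, $x_j\rightharpoonup x$ in $W^\ell$ and $\xi_j\rightharpoonup\xi$ in $W^1$. Then $\nabla G_{N_j}(x_j)\rightharpoonup\nabla F(x)$ and $\nabla^2G_{N_j}(x_j)\xi_j\rightharpoonup\nabla^2F(x)\xi$ in $W^0$.*

*Proof.* Since $\mathcal O$ is convex, (A1) shows that $F$ is $a$-Lipschitz for the $L^1$ norm. McShane's formula [Mc],
$$\tilde F(y)=\inf_{x\in\mathcal O}\big(F(x)+a\|y-x\|_{L^1}\big),$$
extends $F$ to an $a$-Lipschitz function on all of $L^1$.

Let $S_N$ be convolution with the Fejér kernel of degree $N$. It is symmetric, commutes with $\partial_t$, and has norm one on $L^1$ and $L^\infty$. Also $S_N\pi_N=S_N$. For $N>\max(1,1/a)$, choose a probability measure $\mu_N$ on $E_N$ with smooth density, supported in $\{\|z\|_\ell\le1/N\}$. Put
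$$g_N(v)=\int\tilde F(S_Nv+z)\,d\mu_N(z).$$
This function is smooth. For $\eta\in L^1$,
$$|\langle\nabla g_N(v),\eta\rangle|=|dg_N(v)\pi_N\eta|\le a\|S_N\eta\|_{L^1}\le a\|\eta\|_{L^1}.$$
This proves 1.

If $x\in\mathcal O'$, then $S_Nx+z\in\mathcal O$. Hence $|G_N(x)-F(x)|\le a(\|S_Nx-x\|+1/N)$, which tends to zero uniformly on $\mathcal O'$. Moreover,
$$\nabla G_N(x)=\int S_N\nabla F(S_Nx+z)\,d\mu_N,\qquad\nabla^2G_N(x)\xi=\int S_N\nabla^2F(S_Nx+z)S_N\xi\,d\mu_N .$$
These formulas give (A2) with $C(\cdot)$ replaced by $1+C(\cdot+1)$.

For 3, take arbitrary $z_j\in\operatorname{supp}\mu_{N_j}$. Then $S_{N_j}x_j+z_j\rightharpoonup x$ and $S_{N_j}\xi_j\rightharpoonup\xi$, while $S_{N_j}\eta\to\eta$ in $L^1$. By (A3), the pairings of the two integrands with $\eta$ converge to the required limits. Since the $z_j$ were arbitrary, this convergence is uniform in $z$. ∎

Property 1 holds on all of $E_N$. It therefore forces every orbit of $G_N$ to have speed at most $a$, so that it lies in the region where $G_N$ approximates $F$.

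In the next lemma we allow $N_j=\infty$, with $G_\infty=F$ and loops in $\mathcal O$.

**Lemma 3.2.** *Let $N_j\to\infty$, and let $x_j\in W^\ell$ be contractible loops in $M$ solving*
$$\dot x_j=\Pi(x_j)\big(\nabla G_{N_j}(x_j)+e_j\big).\tag{9}$$
*Assume that $\|e_j\|\le2a$, that $e_j\rightharpoonup0$ in $W^0$, and that $\|e_j\|_i$ is bounded in terms of $\|x_j\|_i$ for $1\le i<\ell$.*

*(i) A subsequence satisfies $x_j\rightharpoonup x\in\mathcal P(F)$ in $W^\ell$. If $M$ is aspherical, then $\mathcal A_{G_{N_j}}(x_j)\to\mathcal A_F(x)$.*

*(ii) The limit $x$ is degenerate if each $x_j$ is a degenerate solution of (9), with $e_j$ held fixed. It is also degenerate if the same equations have solutions $y_j\ne x_j$ converging uniformly to $x$.*

*Proof.* (i) We have $\|\dot x_j\|\le3a$. Differentiate (9) $i$ times and use Lemma 3.1(2). This gives
$$\|x_j^{(i+1)}\|\le\kappa\|x_j^{(i+1)}\|+C'(\|x_j\|_i),\qquad1\le i<\ell .$$
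By induction, $x_j$ is bounded in $W^\ell$. Pass to a subsequence $x_j\rightharpoonup x$. Then $\Pi(x_j)$ converges uniformly, and Lemma 3.1(3) shows that $x$ solves (4). Contractibility and symplectic area are continuous under uniform convergence with bounded speed. Together with Lemma 3.1(2), this proves (i).

(ii) In the second case, the argument for (i) bounds $y_j$ in $W^\ell$, and we put $\xi_j=(y_j-x_j)/\|y_j-x_j\|$. In the first case, put $y_j=x_j$ and let $\xi_j$ solve the linearized equation with $\|\xi_j\|=1$. In both cases, with $x_j^s=x_j+s(y_j-x_j)\in\mathcal O'$,
$$\dot\xi_j=\int_0^1\Big[(d\Pi(x_j^s)\xi_j)\big(\nabla G_{N_j}(y_j)+e_j\big)+\Pi(x_j)\nabla^2G_{N_j}(x_j^s)\xi_j\Big]ds .$$
Thus $\|\dot\xi_j\|\le\kappa\|\dot\xi_j\|+\text{const}$, and a subsequence satisfies $\xi_j\rightharpoonup\xi$ in $W^1$. This convergence is uniform, so $\|\xi\|=1$ and $\xi$ is tangent to $M$ along $x$. By Lemma 3.1(3) and dominated convergence in $s$, the limit $\xi$ solves (5). ∎

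In particular, $\mathcal P(F)$ is compact in the uniform topology.

**Proposition 3.3.** *Suppose all elements of $\mathcal P(F)$ are nondegenerate. Then $\mathcal P(F)$ is finite. For large $N$, the orbits of $G_N$ are nondegenerate and correspond bijectively to $\mathcal P(F)$. Corresponding orbits converge uniformly as $N\to\infty$, and so do their actions when $M$ is aspherical.*

*Proof.* Lemma 3.2 with $N_j=\infty$ and $e_j=0$ shows that $\mathcal P(F)$ is compact and discrete. Choose open balls for the supremum norm about its points, with disjoint closures. By the same lemma, for large $N$ all orbits of $G_N$ are nondegenerate and lie in these balls, with at most one in each.

It remains to find an orbit in the ball about a given $x_*\in\mathcal P(F)$. Put $e_N=\nabla F(x_*)-\nabla G_N(x_*)$. This sequence is bounded in $W^{\ell-1}$, and it satisfies $\|e_N\|\le2a$ and $e_N\rightharpoonup0$. Consider
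$$\dot x=\Pi(x)\big(\nabla G_N(x)+se_N\big),\qquad0\le s\le1 .$$
For $s=1$, the loop $x_*$ is a solution. By Lemma 3.2, for large $N$ and all $s$, every contractible solution is nondegenerate and lies in one of the balls.

For fixed $N$ this is a finite-dimensional problem. Given $(y,u)\in M\times E_N$, solve the ODE $\dot x=\Pi(x)(u+se_N)$ with $x(0)=y$, and impose the smooth equations $x(1)=y$ and $u=\nabla g_N(\pi_Nx)$. The set of triples $(s,y,u)$ giving contractible solutions is compact. By the implicit function theorem it is a covering space of $[0,1]$. Hence $x_*$ continues to $s=0$, and by connectedness it stays in its ball. ∎

## 4. Passing to an ordinary Hamiltonian

Let $T^m=\mathbb R^m/\mathbb Z^m$, and let $K:S^1\times M\times T^m\to\mathbb R$ be smooth. A *stationary pair* $(x,P)$ consists of $P\in T^m$ and a contractible 1-periodic orbit $x$ of $K(\cdot,\cdot,P)$ such that
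$$\int_0^1\partial_PK(t,x(t),P)\,dt=0 .$$
It is *nondegenerate* if the linearization of these conditions in $(x,P)$ has trivial kernel. For aspherical $M$, its action is the action of $x$ for $K(\cdot,\cdot,P)$.

Regard $K$ as a Hamiltonian on $X=M\times T^m\times T^m$, with the form $\omega+dP\wedge dQ$. For a Morse function $V(Q)$, let $K^V$ be a smooth concatenation that runs first the flow of $K$ and then the time-one flow of $V$.

**Lemma 4.1.** *The contractible 1-periodic orbits of $K$ on $X$ correspond to triples $(x,P,Q)$ with $(x,P)$ stationary and $Q$ arbitrary. Those of $K^V$ correspond to such triples with $dV(Q)=0$, and they are nondegenerate exactly when $(x,P)$ is. For aspherical $M$, the action is that of $(x,P)$, plus $V(Q)$ in the second case.*

*Proof.* Let $\phi_P^t$ be the flow of $K(\cdot,\cdot,P)$, and put $S(y,P)=\int_0^1\partial_PK(t,\phi_P^t(y),P)\,dt$. On the cover $M\times\mathbb R^{2m}$, the time-one map of $K^V$ is
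$$(y,P,Q)\mapsto\big(\phi_P^1(y),\ P-dV(Q+S),\ Q+S\big).$$
Setting $V=0$ gives the time-one map of $K$. An orbit is contractible exactly when it closes in this cover and its $M$-component is contractible.

The fixed point equations are equivalent to $\phi^1_P(y)=y$, $S=0$ and $dV(Q)=0$. Their linearizations decouple in the same way. Since $P$ is constant along these orbits, the torus component encloses no symplectic area. ∎

Now fix a presentation $(H,h,g)$ of $G$, and choose:

- a Morse function $U$ on $T^m$;
- smooth maps $p,q:T^m\to\mathbb R^k$ vanishing at all critical points of $U$;
- a smooth map $\chi:\mathbb R^k\to\mathbb R^k$ with bounded derivative, equal to the identity near the image of $\nabla g$.

Except in Section 6 we take $\chi=\mathrm{id}$. For large $\lambda$ put
$$K_\lambda(t,y,P)=H_t(y)+\chi(\lambda p(P))\cdot h_t(y)+g(\lambda q(P))+\lambda^2U(P).\tag{10}$$
Call a critical point $P_0$ of $U$ *coupled* if $(p,q)$ is part of a chart $(p,q,w)$ centred at $P_0$ in which
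$$U=U(P_0)-p\cdot q+B(w)$$
for a nondegenerate quadratic form $B$.

**Lemma 4.2.** *Let $\lambda$ be large.*

*(i) For every stationary pair of $K_\lambda$, the point $P$ is within $O(1/\lambda)$ of a critical point $P_0$ of $U$. If $M$ is aspherical, the action is $\lambda^2U(P_0)+O(1)$.*

*(ii) If $P_0$ is coupled, then $(x,P)\mapsto x$ is a bijection from the stationary pairs near $P_0$ to the orbits of $G$. A pair is nondegenerate exactly when $x$ is. If $M$ is aspherical, its action is $\mathcal A_G(x)+\lambda^2U(P_0)$.*

*Proof.* (i) Both $K_\lambda-\lambda^2U$ and its $P$-derivative are $O(\lambda)$. Stationarity therefore gives $|dU(P)|=O(1/\lambda)$, and the first claim follows because $U$ is Morse. So $\lambda p(P)$, $\lambda q(P)$ and $\lambda^2(U(P)-U(P_0))$ are bounded. In particular the speed of $x$ is bounded. By compactness, so is its symplectic area.

(ii) In the coordinates $u=\lambda p$, $v=\lambda q$ and $w$,
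$$K_\lambda=H_t+\chi(u)\cdot h_t+g(v)-u\cdot v+\lambda^2B(w)+\lambda^2U(P_0).$$
Stationarity in $w$ gives $w=0$. Stationarity in $v$ gives $u=\nabla g(v)$, so $\chi$ is the identity near $u$. Stationarity in $u$ then gives $v=\pi(x)$. The remaining equation is (8).

Conversely, for an orbit of $G$ these values of $u$ and $v$ are bounded, so they define a point of the chart for large $\lambda$. The same elimination applies to the linearized equations. The action formula follows from $u\cdot\pi(x)=u\cdot v$. ∎

The estimates are uniform along linear paths of presentations.

### Proof of conclusion (a)

We use the classical homological Arnold conjecture:

> If all contractible 1-periodic orbits of a Hamiltonian on a closed symplectic manifold $X$ are nondegenerate, then their number is at least $\dim H_*(X;\mathbb F)$.

This is due to [FO, LT] in characteristic zero and to [AB, BX] in general. A small perturbation makes the noncontractible orbits nondegenerate without changing the number of contractible ones.

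Suppose all elements of $\mathcal P(F)$ are nondegenerate. This includes the case $\mathcal P(F)=\emptyset$. By Proposition 3.3, some $G_N$ has exactly $\nu=\#\mathcal P(F)$ orbits, all nondegenerate. Use its presentation with $H=0$ and $k=\dim E_N$.

For $m\ge2k$, let $U$ and $V$ be Morse functions on $T^m$ with $\binom mj$ critical points of index $j$. By the Morse lemma, we can choose $p,q$ so that every critical point of $U$ with index in $[k,m-k]$ is coupled, and so that $p=q=0$ near the others. The number of the others is
$$r_m=2\sum_{j<k}\binom mj=o(2^m).$$

Fix a $C^2$-small Morse function $f$ on $M$, with $\mu$ critical points. Add $\psi(P)f(y)$ to $K_\lambda$, where $\psi=0$ near the coupled critical points and $\psi=1$ near the others. The proof of Lemma 4.2 is unaffected.

For large $\lambda$, each coupled critical point contributes $\nu$ stationary pairs. Near any other critical point the Hamiltonian is $f(y)+\lambda^2U(P)+g(0)$, which contributes $\mu$ pairs. All these pairs are nondegenerate. Lemma 4.1 and the classical bound on $M\times T^{2m}$ give
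$$2^m\big(\nu(2^m-r_m)+\mu r_m\big)\ge4^m\dim H_*(M;\mathbb F).$$
Divide by $4^m$ and let $m\to\infty$. We get $\nu\ge\dim H_*(M;\mathbb F)$. In particular, $\mathcal P(F)$ is never empty. ∎

## 5. Floer homology

In this section and the next, $M$ is aspherical.

Let $K$ be a Hamiltonian on a closed aspherical manifold $X$. The set $\operatorname{Spec}K$ of actions of its contractible 1-periodic orbits is compact and nowhere dense [S]. Suppose $\pm\lambda\notin\operatorname{Spec}K$. If the orbits with action in $(-\lambda,\lambda)$ are nondegenerate, they generate a filtered Floer complex, whose barcode we denote by $\mathcal B^\lambda(K)$. The definition extends to degenerate $K$ by continuity.

We use the following standard consequences of continuation maps; see [S, PS, LSV]. Let $K_s$ be a smooth path with $\pm\lambda\notin\operatorname{Spec}K_s$ for all $s$.

**(F1)** $d(\mathcal B^\lambda(K_0),\mathcal B^\lambda(K_1))\le\iint\max_X|\partial_sK_s|\,dt\,ds$. In particular, the total homology has constant dimension.

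**(F2)** If $\operatorname{Spec}K_s\cap(-\lambda,\lambda)$ is independent of $s$, then so is $\mathcal B^\lambda(K_s)$.

We also use that the Floer complex of a sum of Hamiltonians on a product is the filtered tensor product.

### The barcode in finite rank

Fix Morse functions $U_1,V_1$ on $T^2$ with four critical points each. Require that each has a saddle with value $0$, and that the other six critical values are linearly independent over $\mathbb Q$. Fix functions $p_1,q_1$ on $T^2$ that vanish at the critical points of $U_1$ and form a chart with $U_1=-p_1q_1$ at its distinguished saddle.

For a presentation of rank $k$, take $T^m=(T^2)^k$. Let $U$ and $V$ be the sums of $k$ copies of $U_1$ and $V_1$. Let the components of $p$ and $q$ be the $k$ copies of $p_1$ and $q_1$. Then $U(P)+V(Q)$ has exactly one critical point with value zero, and its $P$-component is coupled.

Put $\hat K_\lambda=K_\lambda^{\lambda^2V}$. By Lemmas 4.1 and 4.2, for large $\lambda$ the contractible orbits of $\hat K_\lambda$ on $M\times T^{4k}$ with action in $[-\lambda,\lambda]$ correspond exactly to the orbits of $G$. The correspondence preserves actions and nondegeneracy. In particular, the set $\operatorname{Spec}G$ of actions of orbits of $G$ is compact and nowhere dense. Define
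$$\mathcal B(G)=\mathcal B^\lambda(\hat K_\lambda),\qquad\lambda\gg0 .$$

**Lemma 5.1.** *$\mathcal B(G)$ is independent of large $\lambda$ and of the presentation. If $G=\int H_t\,dt$, it is the classical barcode. It always has $\dim H_*(M;\mathbb F)$ infinite bars.*

*Proof.* By (F2), the barcode is independent of large $\lambda$ and constant along linear paths of presentations of the same $G$.

Suppose we add an idle coordinate, meaning that $h_{k+1}=0$ and $g$ does not depend on $v_{k+1}$. This adds to $\hat K_\lambda$ a Hamiltonian on a new factor $T^4$. That Hamiltonian has exactly one contractible orbit $o$ of action zero, and $o$ is nondegenerate. In the tensor product, the generators with action in $(-\lambda,\lambda)$ are the elements $x\otimes o$ with $x$ in that window. The differential on them is $\partial\otimes1$. So the barcode is unchanged. If $\hat K_\lambda$ is degenerate, apply this argument to small perturbations of it.

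Now let $(H,h,g)$ and $(H',h',g')$ present the same $G$. After adding idle coordinates, join them by linear paths
$$\big(H,(h,0),g(v)\big)\to\big(H,(h,h'),g(v)\big)\to\big(H',(h,h'),g'(v')\big)\to\big(H',(0,h'),g'(v')\big).$$
Every point on these paths presents $G$, so the two barcodes agree.

The second claim follows by taking $k=0$. The third follows from (F1) along $(sH,h,sg)$, $0\le s\le1$. ∎

Say that $G$ is *$a$-slow* if it has a presentation with $H=0$ and $|X_{\nabla g(v)\cdot h_t}|\le a$ for all $v$ and $t$. All its orbits then lie in $\mathcal L_a$. Each $G_N$ is $a$-slow by Lemma 3.1(1).

**Lemma 5.2.** *If $G$ and $G'$ are $a$-slow, then $d(\mathcal B(G),\mathcal B(G'))\le\sup_{\mathcal L_a}|G-G'|$.*

*Proof.* Replacing both $h$ and $h'$ by $(h,h')$, we may assume that $G=g\circ\pi$ and $G'=g'\circ\pi$ with the same $\pi$. Take $\delta_2>\delta_1>\sup_{\mathcal L_a}|G-G'|$. Choose a smooth $\vartheta:\mathbb R\to[-\delta_2,\delta_2]$ with $0\le\vartheta'\le1$ that is the identity on $[-\delta_1,\delta_1]$. Put
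$$g''=g+\vartheta\circ(g'-g).$$
By (F1), the barcodes of $g\circ\pi$ and $g''\circ\pi$ are within $\delta_2$ of each other.

Let $g_s=(1-s)g''+sg'$. At each point, $\nabla g_s$ is a convex combination of $\nabla g$ and $\nabla g'$. Hence all orbits of $g_s\circ\pi$ lie in $\mathcal L_a$. But $g_s=g'$ near $\pi(\mathcal L_a)$, so the orbits and their actions do not depend on $s$. By (F2), $\mathcal B(g''\circ\pi)=\mathcal B(G')$. ∎

### Proof of Theorem B(1)–(3)

By Lemmas 3.1(2) and 5.2, the sequence $\mathcal B(G_N)$ is Cauchy. Define
$$\mathcal B(F)=\lim_{N\to\infty}\mathcal B(G_N).$$
By Lemma 5.2, every sequence of $a$-slow functionals converging to $F$ uniformly on $\mathcal L_a$ gives the same limit. The same lemma gives property 2.

If $F=\int H_t\,dt$, then $F$ is itself $a$-slow, with $h=H$ and $g(v)=v$. Property 1 now follows from Lemma 5.1.

For property 3, consider the Floer complex that defines $\mathcal B(G_N)$. For large $N$, Proposition 3.3 identifies its basis with $\mathcal P(F)$, and the actions converge. Its differential decreases $\mathcal A_{G_N}$, so for large $N$ it does not increase $\mathcal A_F$.

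Filter this complex by $\mathcal A_F$, and call the resulting barcode $\mathcal B_N$. Then $d(\mathcal B_N,\mathcal B(G_N))\to0$. The barcodes $\mathcal B_N$ have boundedly many bars, with finite endpoints in the finite set $\mathcal A_F(\mathcal P(F))$. So only finitely many of them are distinct, and $\mathcal B_N=\mathcal B(F)$ for large $N$. Lemma 5.1 computes the total homology. ∎

## 6. Degenerate orbits

We adapt the Lusternik–Schnirelmann argument for spectral invariants [V, GG]. The task is to obtain a gap between critical values that does not shrink as $N\to\infty$.

Let $X$ be closed and aspherical, and let $L$ be a local system of real vector spaces on $X$. A nonzero class $\gamma\in H_*(X;L)$ has spectral invariants $c(\gamma,K)$ with the following properties.

**(S1)** $c(\gamma,K)\in\operatorname{Spec}K$.

**(S2)** $c(\gamma,K)-c(\gamma,K')\le\max(K-K')$.

**(S3)** If the intersection product $\gamma\bullet\gamma'\in H_*(X;L\otimes L')$ is nonzero, then
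$$c(\gamma\bullet\gamma',K\#K')\le c(\gamma,K)+c(\gamma',K'),\qquad(K\#K')_t=K_t+K'_t\circ(\phi_K^t)^{-1}.$$

**(S4)** Suppose $f$ is autonomous and has no nonconstant contractible orbit of period at most one. Let $\beta(t)\ge0$ have integral one. Then $c(\gamma,\beta f)$ is the infimum of the levels $b$ such that $\gamma$ is represented in $\{f<b\}$.

For constant coefficients see [S, Oh] and [MS, Ch. 12]. The same proofs apply to local coefficients. All curves involved have genus zero and contractible asymptotics, so local systems pull back trivially to them. One weights each curve by the resulting identification of fibres, and the moduli spaces and energy estimates are unchanged. Floer homology with much more general local coefficients is developed in [BDHO].

**Proposition 6.1.** *Let $Z=\{x(0):x\in\mathcal P(F)\}$. Suppose $\gamma\in H_*(M;L)$ is represented by a cycle in $M\setminus Z$, and its $j$-th intersection power $\gamma^j$ is nonzero. Then $\mathcal A_F$ takes at least $j+1$ values on $\mathcal P(F)$.*

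*Proof.* Let $Z_\rho$ denote the open $\rho$-neighbourhood of the compact set $Z$ in $M$. Choose $\rho>0$ so that the cycle avoids $Z_{4\rho}$. Choose smooth $f,f':M\to[-1,0]$ with
$$f=0\text{ on }Z_\rho,\quad f=-1\text{ off }Z_{2\rho},\qquad f'=0\text{ on }Z_{3\rho},\quad f'=-1\text{ off }Z_{4\rho}.$$
Choose a smooth $\beta\ge0$ of integral one, supported in $(0,\min\{1,\rho/(2a)\})$.

*Step 1: a perturbation that creates no orbits.* We claim that there are $\varepsilon>0$ and $N_0$ such that
$$\operatorname{Spec}\Big(G_N+s\int_0^1\beta(t)f(x(t))\,dt\Big)\subset\operatorname{Spec}G_N\qquad(0\le s\le\varepsilon,\ N\ge N_0).\tag{11}$$
It suffices to show that every orbit of the perturbed functional stays in $Z_\rho$ for $t\in\operatorname{supp}\beta$. Such an orbit is an orbit of $G_N$ with the same action.

If no such $\varepsilon$ and $N_0$ exist, there are offending orbits $x_i$ with $s_i\to0$ and $N_i\to\infty$. Apply Lemma 3.2 with $e_i=s_i\beta\nabla f(x_i)$. A subsequence converges uniformly to an element of $\mathcal P(F)$. This limit starts in $Z$ and has speed at most $a$, so it stays within $\rho/2$ of $Z$ on $\operatorname{supp}\beta$. This is a contradiction.

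Decrease $\varepsilon$ so that $\varepsilon f'$ has no nonconstant orbit of period at most one on $M$. The number $\varepsilon$ is independent of $N$.

*Step 2: selecting critical values.* Fix $N\ge N_0$. Form the Hamiltonian $K_\lambda$ of (10) for $G_N$ on $X=M\times T^{4k}$, with $U,p,q$ as in Section 5. Take $\chi:E_N\to E_N$ compactly supported, equal to the identity on $\{\|u\|\le3a/2\}$, and with $\|\chi(u)\|\le2a$ everywhere. Then the flow of $K_\lambda$ moves the $M$-coordinate at speed at most $2a$.

The function $U$ is a perfect Morse function on $T^{2k}$ with critical value zero. So some class $\mathfrak t\in H_*(T^{4k};\mathbb R)$ has minimax value zero for $U(P)$. Put $\gamma^0=[M]$ and
$$c_i(s)=c(\gamma^i\times\mathfrak t,\ K_\lambda+s\beta f),\qquad0\le i\le j,\quad0\le s\le\varepsilon .$$

The contractible periodic orbits of $\lambda^2U(P)$ are constant. By (S4) and the Künneth formula, $c(\gamma^i\times\mathfrak t,\lambda^2U)=0$. Hence $c_i(s)=O(\lambda)$ by (S2).

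For large $\lambda$, property (S1) and Lemmas 4.1 and 4.2 now show that $c_i(s)$ belongs to the left side of (11). It is continuous in $s$, and $\operatorname{Spec}G_N$ is nowhere dense. So $c_i(s)$ is a constant $c_i\in\operatorname{Spec}G_N$.

*Step 3: the gap.* For $t\in\operatorname{supp}\beta$, the map $\phi^t_{K_\lambda}$ moves the $M$-coordinate by at most $\rho$. Wherever $f'<0$, we therefore have $f\circ\phi^t_{K_\lambda}=-1$. Thus $f\circ\phi^t_{K_\lambda}\le f'$ everywhere, which means that
$$K_\lambda+\varepsilon\beta f\le K_\lambda\#(\varepsilon\beta f').$$
By (S2), (S3) and (S4), for $i<j$,
$$c_{i+1}=c_{i+1}(\varepsilon)\le c_i(0)+c(\gamma\times[T^{4k}],\varepsilon\beta f')=c_i-\varepsilon .$$

So every $G_N$ with $N\ge N_0$ has $j+1$ orbits whose actions differ pairwise by at least $\varepsilon$. Let $N\to\infty$ and apply Lemma 3.2(i). ∎

### Proof of conclusion (b)

If $Z\ne M$, apply Proposition 6.1 to the class of a point, with $j=1$. This gives two different actions.

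For the count, we may assume that $\mathcal P(F)$ is finite. Let $\Gamma=\pi_1(M)$, let $I\subset\mathbb R[\Gamma]$ be the augmentation ideal, and let $\mathfrak b\in H^1(\Gamma;I)$ be the Berstein–Švarc class. Its universality property says that every class in $H^j(\Gamma;\mathbb R)$ is the image of $\mathfrak b^j$ under a coefficient homomorphism $I^{\otimes j}\to\mathbb R$ [DR].

Since $\omega$ vanishes on $\pi_2(M)$, its class is pulled back from $H^2(\Gamma;\mathbb R)$. As $[\omega]^n\ne0$, the pullback of $\mathfrak b^{2n}$ to $M$ is nonzero.

Let $\gamma\in H_{2n-1}(M;I)$ be Poincaré dual to the pullback of $\mathfrak b$. Then $\gamma^{2n}\ne0$. Since $Z$ is finite, $H_{2n-1}(M,M\setminus Z;I)=0$, so $\gamma$ is represented in $M\setminus Z$. Proposition 6.1 gives $2n+1$ distinct actions. This completes the proofs of Theorems A and B. ∎

With constant coefficients, the same argument gives $n+1$ orbits. Local coefficients are used only to reach $2n+1$.

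## 7. Proof of Theorem C

Use the coordinate $t\in[-\frac12,\frac12]$ on $S^1$. Choose a Hamiltonian $H^0$ that vanishes for $|t|\ge\frac18$ and equals a fixed Morse function for $t$ near $0$. After a generic perturbation supported at times in $(0,\frac18)$, it has finitely many 1-periodic orbits $x_i$, and none starts at a critical point of that Morse function. Thus the points $x_i(0)$ are distinct and $\dot x_i(0)\ne0$.

### Part 1

Choose $\tau:M\to\mathbb R$ with $|\tau-\frac12|<\frac1{12}$ and $d\tau(\dot x_i(0))=2$ for all $i$. Choose $f:M\to\mathbb R$ with $df\ne0$ at all the points $x_i(\frac12)$. Let $\beta\ge0$ be supported in $J=[-\frac16,\frac16]$ and positive on $[-\frac18,\frac18]$. For small $s>0$ put
$$F(x)=\int_{S^1}\Big[H^0_t(x(t))+s\beta(t)f\big(x(\sigma(t))\big)\Big]dt,\qquad\sigma(t)=t-\tau(x(t)).$$

Suppose $x$ is a $C^1$ periodic solution. The measure $\nu=\sigma_*(\beta\,dt)$ is supported in $\sigma(J)\subset\{|t|\ge\frac14\}$. The first variation reads
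$$\int\omega(\xi,\dot x-X_{H^0_t})\,dt=s\int df(\xi)\,d\nu-s\int\beta(t)\,(f\circ x)'(\sigma(t))\,d\tau(\xi(t))\,dt .$$
Outside $J$ this gives the identity of measures
$$\dot x\,dt=sX_f(x)\,\nu.\tag{12}$$
So $f\circ x$ is constant outside $J$, and the last integral vanishes. It follows that $\dot x=X_{H^0_t}(x)$ on $J$, while $x$ moves by $O(s)$ outside $J$. For small $s$, the loop $x$ is therefore uniformly close to some $x_i$, and $C^1$-close to it on $J$.

Hence $\dot\sigma(0)<0$, while $\dot\sigma(\frac18)=1$. So $\sigma$ has a critical point at which $\beta>0$, and $\nu$ cannot have a bounded density. But $X_f(x)\ne0$ on the support of $\nu$, and $\dot x$ is bounded. This contradicts (12). ∎

### Part 2

Choose $R$ with $R(x_i(0))=0$ and $dR(\dot x_i(0))=1$ for all $i$. Choose $t_1>0$ so small that, for $|t|\le2t_1$, the Hamiltonian $H^0$ is autonomous and $\frac12<dR(\dot x_i(t))<2$.

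Take $\psi\in C_c^\infty((1,3))$ with $\psi'(2)=1$. For a large $j_0$, put
$$\alpha_j=2^{-4^j},\qquad h(t)=\sum_{j\ge j_0}\alpha_j^{j+2}\,\psi\big((t-t_1)/\alpha_j^2\big),\qquad H_t=H^0_t+h(t).$$
The function $h$ is smooth and supported in $[t_1,2t_1]$.

Let $\alpha=\alpha_j$ with $j$ large, and suppose $x$ is a smooth spacelike periodic solution for (2). Put
$$e(t)=\tfrac{d}{dt}H(t,x(t)),\qquad b(t)=dR(X_{H_t})(x(t)).$$
The first variation (see also [F1]) gives
$$\dot x=(\sigma^{-1})'X_{H_t}(x)+\alpha(e\circ\sigma)X_R(x).$$
Consequently
$$e=\partial_tH-\alpha b\,(e\circ\sigma),\qquad(R\circ x)'=(\sigma^{-1})'\,b.\tag{13}$$

For small $\alpha$, the first identity gives $\|e\|\le2\sup|\partial_tH|$. Since $\dot\sigma>0$ has integral one, $x\circ\sigma$ then solves Hamilton's equation for $H^0$ up to an error $O(\alpha)$ in $L^1$. So $x$ is uniformly close to some $x_i$.

It follows that $\frac12\le b\le2$ on $[-2t_1,2t_1]$, and by (13), $\dot\sigma>1$ there. Moreover, $R\circ x$ has a zero $t_0\in(-t_1,t_1)$, and $R\circ x\ge t_1/2$ on $[t_1,2t_1]$. In particular $\sigma(t_0)=t_0$.

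*Smoothness forces $e$ to vanish on $[t_0,\sigma(t_1)]$.* On $[t_0,t_1]$ we have $e=-\alpha b\,(e\circ\sigma)$. If $e$ had finite order $m\ge0$ at $t_0$, comparison of leading coefficients would give $1=-\alpha b(t_0)\dot\sigma(t_0)^m$. This is impossible, so $e$ is flat at $t_0$.

For $t\in[t_0,\sigma(t_1)]$, the iterates $\sigma^{-m}(t)$ converge geometrically to $t_0$, while
$$|e(\sigma^{-m}(t))|\ge(\alpha/2)^m|e(t)| .$$
Flatness therefore gives $e(t)=0$.

*The function $h$ prevents this.* The point $t_*=t_1+2\alpha^2$ lies in $[t_0,\sigma(t_1)]$, and $\dot h(t_*)=\alpha^j$. For large $j$, the iterates $\sigma(t_*),\dots,\sigma^j(t_*)$ lie in $[t_1+3\alpha^2,\,t_1+\alpha^{1/2}]$, where $\dot h=0$. Iterating (13) gives
$$|e(t_*)-\alpha^j|\le(2\alpha)^{j+1}\|e\|<\alpha^j,$$
because $2^{j+1}\alpha_j\to0$. So $e(t_*)\ne0$, a contradiction. ∎
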